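# Rectilinear Steiner trees in narrow strips: a $2^{O(\sqrt\delta)}n$ algorithm for random points, and hardness for sparse points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alkema and de Berg compute a minimum rectilinear Steiner tree of $n$ random points in a strip of width $\delta$ in expected time $\min\{n^{O(\sqrt\delta)},2^{O(\delta\sqrt\delta)}n\}$. For sparse point sets they need time $n^{O(\sqrt\delta)}$. They ask whether $2^{O(\sqrt\delta\log\delta)}\mathrm{poly}(n)$ is possible. We answer this question in both models. For random points we obtain expected time $2^{O(\sqrt\delta)}n$. For sparse points we show that the problem is W[1]-hard, and even XNLP-hard, with parameter $\delta$.

## 1. Introduction

A *network* for a set $P\subset\mathbb R^2$ of $n$ *terminals* is a connected finite union of horizontal and vertical segments that contains $P$. A shortest network is a *minimum rectilinear Steiner tree* (MRST). Following Alkema and de Berg [1], we consider two kinds of input in the strip $\mathbb R\times[0,\delta]$.

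* **Random.** The terminals are $p_i=(x_i,y_i)$. The spacings $x_1,x_2-x_1,\dots,x_n-x_{n-1}$ are $\mathrm{Exp}(1)$, the $y_i$ are uniform in $[0,\delta]$, and all these variables are independent.
* **Sparse.** Every rectangle $[x,x+1]\times[0,\delta]$ contains at most a fixed constant number of terminals.

### Previous results

The best bounds I know of in these models are those of [1], quoted in the abstract. For arbitrary point sets, Fomin et al. [7] give time $2^{O(\sqrt n\log n)}$. That bound was obtained earlier for uniformly random points in a rectangle [6, 14]. Points on $h$ horizontal lines can be handled in time $O(nh5^h)$ [5]. The recent subexponential algorithm for weighted graphs [9] has an almost linear exponent and does not improve these bounds. For Euclidean TSP, time $2^{O(\sqrt\delta)}\mathrm{poly}(n)$ is known for both sparse and random points [2].

### New results

We use the real RAM with the floor function.

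**Theorem 1.** A deterministic algorithm computes an MRST of a random point set in expected time $2^{O(1+\sqrt\delta)}\,n$, uniformly for all $\delta>0$.

This lowers the exponent in the main theorem of [1] from $\delta^{3/2}$ to $\delta^{1/2}$ and keeps the dependence on $n$ linear. It also removes the logarithm from the classical bound for uniform points.

**Corollary 2.** An MRST of $n$ independent uniform points in an axis-parallel rectangle can be computed in expected time $2^{O(\sqrt n)}$.

**Theorem 3.** For some absolute sparseness constant, deciding whether a sparse point set has a network of at most a given length is W[1]-hard and XNLP-hard with parameter $\delta$. Moreover, $k$-Clique reduces in polynomial time to instances with $\delta=O(k^2)$.

So, in contrast to TSP, sparse instances have no $f(\delta)\,\mathrm{poly}(n)$ algorithm unless FPT = W[1]. This does not rely on the Exponential Time Hypothesis, whose refutation has recently been announced (see [9]). I do not optimize constants, and I claim no lower bound for random inputs.

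### Ideas and credit

Both theorems concern an obstacle identified in [1]: the height at which the tree crosses a vertical line may be dictated by a distant terminal. For random points, we find a local configuration of constant probability that no horizontal segment of an MRST can traverse. It blocks only one thin band. The "hard walls" of [1] block the whole strip and have probability $e^{-\Theta(\delta)}$. For sparse points, we show that the heights can store counters.

The sliding and empty-diamond arguments below are classical [10, 11, 15]. Sweeping with non-crossing partitions is as in [1, 5]. The reduction uses dense rows of terminals as in [8], a variant of the counter machines of [3], and the repetition trick of [12].

## 2. Two elementary facts

Distances are in the $L_1$ metric, and $\|T\|$ denotes length. An MRST is a tree whose leaves are terminals. By Hanan's theorem [10], some MRST lies in the *Hanan grid*, formed by the horizontal and vertical lines through the terminals.

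**Lemma 4.** Let $T$ be an MRST and let $Q$ be a closed axis-parallel rectangle of width $w$ containing $q$ terminals. Then $\|T\cap Q\|\le \operatorname{perimeter}(Q)+qw/2$.

*Proof.* If $T$ meets $Q$, replace $T\cap Q$ by the boundary of $Q$ and a horizontal segment from each terminal in $Q$ to the nearer vertical side. The result is a network. ∎

**Lemma 5.** Some MRST in the Hanan grid has a terminal on each of its maximal horizontal segments.

*Proof.* Among MRSTs in the grid, choose $T$ maximizing $\Phi=\sum_e\|e\|\,y(e)$, where $e$ ranges over horizontal edges and $y(e)$ is the height of $e$. Suppose a maximal horizontal segment $S$ has no terminal. Let $u$ edges leave it upward and $d$ downward.

Shifting $S$ vertically by a small amount $\pm\gamma$ changes the length by $\pm(d-u)\gamma$. Hence $u=d\ge1$. Shift $S$ up to the next grid line, deleting the $u$ upward grid edges and extending the $d$ downward ones. This gives a network in the grid that is no longer than $T$. By optimality, the shifted segment shares no edge with the rest. Thus $\Phi$ has increased, a contradiction. ∎

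## 3. Random point sets

Put $\rho=\max\{1,\sqrt\delta\}$ and divide all coordinates by $\rho$. The strip now has height $h=\delta/\rho\le\rho$. The terminals are the first $n$ points to the right of $x=0$ in a homogeneous Poisson process $\Pi$ on $\mathbb R\times[0,h]$, which has on average $\rho$ points per unit of width. If $\delta\ge1$, its intensity per unit area is 1.

Cut the strip into *slabs* $[3s,3s+3]\times[0,h]$ for $s\in\mathbb Z$. Also cut it into $m=\lceil200\rho\rceil$ horizontal *bands* of equal height, numbered upward. A band has height at most $1/200$, and at least $1/201$ if $\delta\ge1$.

Almost surely all $x$-coordinates are distinct, all $y$-coordinates are distinct, and no terminal lies on a slab or band boundary. We assume this throughout.

### 3.1 Blocking one band

For $b<m$, say that slab $s$ *blocks* band $b$ if:

1. no terminal of the slab lies in band $b$ or within distance 1 below it; and
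2. for each $j=0,\dots,199$, some terminal of band $b+1$ has its $x$-coordinate in $3s+1+[j/200,(j+1)/200]$.

For $b=m$, replace "below" by "above" and $b+1$ by $b-1$.

**Lemma 6.** If slab $s$ blocks band $b$, then no MRST contains a segment $S=[3s,3s+3]\times\{y\}$ with $y$ in band $b$.

*Proof.* Take $s=0$ and $b<m$; the other cases follow by translation and reflection. Suppose an MRST $T$ contains $S$. Call $u\in[1,2]$ a *down-point* if $T$ leaves $(u,y)$ downward, and an *up-point* if it leaves upward.

*There are at most 5 down-points.* The rectangle $Q=[0,3]\times[y-1,y]$ contains no terminal. The branch at a down-point must reach a terminal and cannot return to $S$. It therefore reaches one of the other three sides of $Q$, using length at least 1 in $Q$. These branches are disjoint, $\|S\|=3$, and $\|T\cap Q\|\le8$ by Lemma 4.

*There are at most 12 up-points.* Suppose $u<u'<u''$ are consecutive up-points with no down-point in $(u,u'')$. Raise the part of $S$ between $u$ and $u''$ slightly. This preserves connectivity and shortens the vertical edge at $u'$, which is impossible. Hence 13 up-points would force 6 down-points.

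So $[1,2]\times\{y\}$ contains an open segment $J$ of length $\ell\ge1/18$ with no branching point and no terminal. By condition 2, some terminal $p$ is within distance $3/200<\ell/2$ of the midpoint of $J$. Delete $J$, and join $p$ to the endpoint of $J$ in the component not containing $p$. This costs less than $\ell$, a contradiction. ∎

### 3.2 The algorithm

A terminal $p$ is a *candidate* for slab $s$ if no slab strictly between $s$ and the slab of $p$ blocks the band of $p$. Let $N_s$ be the number of candidates for $s$. Let $Y_s$ be the number of terminals in slabs $s-1,s,s+1$. Put

$$K_s=3Y_s+\lceil\rho\rceil+6,\qquad D_s=8^{K_s}\sum_{j\le K_s}\binom{N_s}{j}.$$

Let $s(i)$ be the slab of $p_i$. For a network in the Hanan grid, let $A_i$ be the set of heights of its horizontal edges between $x_i$ and $x_{i+1}$. Put $A_0=A_n=\emptyset$.

**Lemma 7.** For the tree $T$ of Lemma 5, every element of $A_i$ is the height of a candidate for $s(i)$, and $|A_i|\le K_{s(i)}$.

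*Proof.* Write $s=s(i)$. For each $y\in A_i$, the tree contains a horizontal segment from $(x_i,y)$ to a terminal. That terminal is a candidate by Lemma 6.

At most $Y_s$ of these terminals lie in $Q=[3s-3,3s+6]\times[0,h]$. Each of the other segments has length at least 3 inside $Q$. Lemma 4 gives $\|T\cap Q\|\le18+2h+4.5Y_s$. Hence $|A_i|\le2.5Y_s+2h/3+6\le K_s$. ∎

Every leaf of $T$ is a terminal. So the maximal vertical segments of $T$ on the line $x=x_i$ end at heights in $A_{i-1}\cup A_i\cup\{y_i\}$. We find a shortest network with this property and the two properties of Lemma 7 by a left-to-right sweep.

A *state* after column $i$ consists of $A_i$ and its partition according to connectivity in the half-plane $x\le x_i$. By planarity the partition is non-crossing, so there are at most $4^{|A_i|}$ partitions for each $A_i$. For each state we store the least length of a partial solution and a back pointer.

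A transition from column $i-1$ chooses $A_i$. It also chooses a subset of the at most $|A_{i-1}|+|A_i|$ vertical segments between consecutive heights of $A_{i-1}\cup A_i\cup\{y_i\}$. For $i<n$ we require every component, including that of $p_i$, to continue through $A_i$. For $i=n$ we require a single component. The old state and these choices determine feasibility, the added length and the new state.

Every completed solution is a network, and $T$ is one of them. The sweep therefore returns an MRST.

Column $i$ has at most $D_{s(i-1)}D_{s(i)}$ transitions, where we set $s(0)=s(1)$. Each takes time polynomial in $D_{s(i-1)}+D_{s(i)}$. Slab $s$ contains at most $Y_s$ columns.

For preprocessing, bucket the terminals by slab, and sort them and test for blocking within each slab. One scan in each direction then lists the candidates, in time $O(m+N_s)$ for slab $s$. Since $m,N_s,Y_s\le D_s$, the total time is

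$$O\Big(\sum_{s=0}^{s(n)}D_s^{\,c}\Big)\tag{1}$$

for an absolute constant $c\ge1$.

### 3.3 Expected running time

From now on, define $N_s,Y_s,K_s,D_s$ using all of $\Pi$. For $0\le s\le s(n)$ this can only increase them. Indeed, a slab strictly between $s$ and the slab of a terminal contains the same points in $P$ as in $\Pi$.

**Lemma 8.** There is an absolute constant $t_0\in(0,1]$ with $\mathbb E\,e^{t_0N_s}\le 2^{O(\rho)}$.

*Proof.* Fix a band. Different slabs block it independently, with a common probability $\beta$. The region in condition 1 contains at most 4 points in expectation. Each of the 200 cells in condition 2 contains $\rho/(200m)\ge1/40200$ points in expectation. These regions have disjoint interiors, so

$$\beta\ge\beta_0:=e^{-4}\big(1-e^{-1/40200}\big)^{200}.$$

The number $X$ of points of the band in one slab is Poisson with mean $3\rho/m\le1$. Choose an absolute $t\in(0,1]$ with $\exp(e^t-1)\le1+\beta_0/2$. Then $\mathbb Ee^{tX}\le1+\beta_0/2$. Since $X=0$ in a blocking slab,

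$$\mathbb E\big[e^{tX}\mathbf 1_{\text{not blocking}}\big]=\mathbb Ee^{tX}-\beta\le1-\beta/2.$$

Let $Z$ count the points of the band in slabs $s+1,s+2,\dots$, up to the first of these that blocks it. Summing over the position of that slab gives

$$\mathbb Ee^{tZ}\le\sum_{j\ge0}(1-\beta/2)^j\beta=2.$$

The same bound holds to the left. The left count, the right count and the count in slab $s$ are independent. So the number $N_{s,b}$ of candidates in band $b$ satisfies $\mathbb Ee^{tN_{s,b}}\le8$.

Group the bands by index modulo 500. The variable $N_{s,b}$ depends only on points within distance 1 of band $b$. If $\delta\ge1$, two bands in one group are at least $499/201>2$ apart. If $\delta<1$, each group has at most one band. In both cases the variables within a group are independent. Hölder's inequality over the 500 groups gives $\mathbb Ee^{tN_s/500}\le8^{m/500}$. ∎

Lemma 8 controls only a small exponential moment of $N_s$. This suffices because the algorithm selects at most $K_s$ candidates at a time.

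**Lemma 9.** For every fixed $a\ge1$, we have $\mathbb ED_s^{\,a}\le2^{O(\rho)}$.

*Proof.* Put $\eta=t_0/(2a)\le1$. Then

$$\sum_{j\le K}\binom Nj\le\eta^{-K}(1+\eta)^N\le\eta^{-K}e^{\eta N}.$$

By Cauchy–Schwarz,

$$\mathbb ED_s^{\,a}\le\Big(\mathbb E\,(8/\eta)^{2aK_s}\Big)^{1/2}\Big(\mathbb E\,e^{t_0N_s}\Big)^{1/2}.$$

The variable $Y_s$ is Poisson with mean $9\rho$, so $\mathbb E\lambda^{Y_s}=e^{9\rho(\lambda-1)}$ for every $\lambda>0$. The first factor is therefore $2^{O(\rho)}$. So is the second, by Lemma 8. ∎

**Proof of Theorem 1.** After rescaling, $x_n$ is a sum of $n$ independent exponentials of rate $\rho\ge1$. Hence $\mathbb Ee^{x_n/2}\le2^n$ and $\Pr[s\le s(n)]\le2^ne^{-3s/2}$. By Cauchy–Schwarz and Lemma 9, the sum in (1) has expectation at most

$$\sum_{s\ge0}\min\{1,\,2^{n/2}e^{-3s/4}\}\,\big(\mathbb ED_s^{2c}\big)^{1/2}\le2^{O(\rho)}n.\qquad∎$$

**Proof of Corollary 2.** After scaling and possibly swapping the axes, the rectangle is $[0,n]\times[0,\delta]$ with $\delta\le n$. The unscaled Poisson process has exactly $n$ points in this rectangle with probability $e^{-n}n^n/n!=\Theta(n^{-1/2})$. Conditioned on that event, its first $n$ points form a uniform sample. The expected time on uniform points is thus at most $2^{O(1+\sqrt\delta)}n^{3/2}\le2^{O(\sqrt n)}$. ∎

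## 4. Sparse point sets

The notation of this section is independent of Section 3. We build long rows of terminals, displaced alternately slightly up and down. The height at which an optimal tree follows such a row will store a nondecreasing counter.

### 4.1 A counter problem

An instance of *Adjacent Counters* consists of integers $r,R$ in unary and a sequence of *tests* $(i,a,b)$, with $1\le i<r$ and $a,b\in[R]=\{1,\dots,R\}$. A *run* assigns to every counter $i\in[r]$ a value $c_i(t)\in[R]$ that is nondecreasing in $t$. If test number $t$ is $(i,a,b)$, the run must satisfy

$$c_i(t)\ne a\quad\text{or}\quad c_{i+1}(t)\ne b.$$

The question is whether a run exists.

In *Grid CSP*, the variables $u_{i,j}\in[d]$ form a $k\times m$ grid. Each pair of grid neighbours has an explicitly given binary constraint. This problem is XNLP-complete with parameter $k$ [4, §3.1].

There is also a standard polynomial-time reduction from $k$-Clique to Grid CSP with $m=k$, by grid tiling (cf. [13]). Let each variable be a pair of vertices. Require equal first entries along rows and equal second entries along columns. Allow only pairs $(v,v)$ on the diagonal, and only adjacent pairs elsewhere.

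**Lemma 10.** Grid CSP reduces in logarithmic space to Adjacent Counters with $r=4k$.

*Proof.* Put $R=(m+1)d$. A *phase* imposes arbitrary binary relations on adjacent counters. To implement it, list all forbidden pairs as tests and repeat this list $rR$ times. The counters increase fewer than $rR$ times in total, so they are all constant during some repetition. Thus a run exists exactly when one can choose a satisfying vector for each phase, with these vectors coordinatewise nondecreasing.

Group the counters into $2k$ consecutive pairs, called *registers*. A register has *stamp* $j\in[m]$ and *value* $u\in[d]$ if its counters are

$$(jd+u,\ jd+d+1-u).$$

Its value cannot change while its stamp stays fixed. It can change arbitrarily when the stamp increases.

Use phases $A_1,B_1,A_2,\dots,B_{m-1},A_m$, defined as follows.

* In $A_j$, all registers have stamp $j$. Registers $2i-1$ and $2i$ have equal values. Registers $2i$ and $2i+1$ satisfy the constraint on $(u_{i,j},u_{i+1,j})$.
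* In $B_j$, even registers have stamp $j$ and odd registers have stamp $j+1$. Registers $2i$ and $2i-1$ satisfy the constraint on $(u_{i,j},u_{i,j+1})$.

Once the stamp is prescribed, either counter of a register determines its value. So all these conditions are relations on adjacent counters. The feasible sequences of vectors correspond exactly to CSP solutions, with $u_{i,j}$ the value of register $2i$ in $A_j$. ∎

### 4.2 The point set

Fix an instance of Adjacent Counters. We first draw a diagram, then turn it into a forest $F$ in the integer lattice, and finally perturb its vertices.

**The diagram.** Draw $r$ horizontal *wires*, with wire $i$ at height $10i$. They run through consecutive blocks of width 10. In a block concerning wires $i$ and $i+1$, use coordinates in which these wires are $[0,10]\times\{0\}$ and $[0,10]\times\{10\}$. Paths are given by their corners.

For each $i<r$, an initial block joins wires $i$ and $i+1$ by the path $(3,0),(3,5),(2,5),(2,10)$. After these comes one block for each test $(i,a,b)$, in order. Its lower half contains:

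* *sensors* at $(2,0)$ and $(6,0)$, with *thresholds* $3a+2$ and $3a-2$ respectively;
* a *junction* at $(4,1)$ and a *stub* from $(4,0)$ to $(4,1)$;
* an *island* $X$ along $(2,0),(2,1),(4,1)$ and an island $Z$ along $(6,0),(6,1),(4,1)$;
* for $s\in\{2,6\}$, a *spare island* along $(s,0),(s,-2),(s+1,-2),(s+1,-1)$, a *gap* at $(s+1,-1)$, and a stub from $(s+1,0)$ to that gap.

The upper half is the reflection of this drawing in $y=5$. Call the reflected islands $X'$ and $Z'$. Its thresholds are $3b-2$ at $(2,10)$ and $3b+2$ at $(6,10)$.

Finally, add the branch $(3,1),(3,4)$ to $X$ and the branch $(2,9),(2,5),(3,5),(3,4)$ to $X'$. Put a gap at $(3,4)$.

**The forest.** Magnify the diagram by 1000. Extend the wires by one unit, so that they occupy columns $0,\dots,\Lambda$ with $\Lambda$ odd.

Sensors, junctions and gaps are called *sites*. Near each site, taken as the origin, separate the paths according to the following table. The same sensor pattern is used in both halves of a block. The last column defines *connectors*, which are not part of $F$.

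| Site | $F$ near the site | Connectors |
|---|---|---|
| sensor | the $x$-axis, a ray up from $(-1,3)$, a ray down from $(1,-3)$ | the *up-plug* $\{-1\}\times[0,3]$ and the *down-plug* $\{1\}\times[-3,0]$ |
| junction | rays left from $(-2,0)$, right from $(2,0)$, down from $(0,-2)$ | the *star* joining these three points to the origin |
| gap | a ray down from $(0,0)$, a ray up from $(0,3)$ | the *bridge* $\{0\}\times[0,3]$ |

The points $(\pm1,0)$ of a sensor are its *sockets*. The points $(-1,3)$ and $(1,-3)$ are its *tips*. We move sites and vertical segments sideways by at most two units, to fit these patterns and the parity rules below.

The result $F$ is an induced forest in the lattice. One component, the *ground*, consists of the wires, the stubs and the initial joining paths. The other components are the islands; let $q$ be their number. The magnification ensures two properties.

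* **(F1)** Within distance 200 of a site, $F$ is as in the table.
* **(F2)** If two points of $F$ are at distance at most 30 and are not joined by a socket-free path in $F$, then both are within distance 100 of one site.

Let $P_0$ be the set of lattice points of $F$ other than the sockets.

**The perturbation.** Put $M=3R+3$. Give each $v\in P_0$ an integer *offset* $o(v)\in[-M,M]$ as follows.

* The first and last point of each wire have offsets $3$ and $3R$.
* The centre and both tips of a sensor have offset equal to its threshold.
* The remaining points of $P_0$ on each wire have offsets $+M,-M,\dots,+M,-M$, in order. Their number is even because each wire has an even number of sensors.
* All other points have offset 0.

We impose two parity rules. At each sensor, the point $(-2,0)$ has offset $-M$, so $(2,0)$ has offset $+M$. A vertical edge of $F$ leaves a wire upward only at offset $+M$, and downward only at offset $-M$.

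Set

$$\ell=\|F\|+3q,\qquad \varepsilon=\frac1{5M(\ell+1)},\qquad P=\{(x,\,y+\varepsilon\,o(x,y)):(x,y)\in P_0\}.$$

### 4.3 Optimal trees before the perturbation

**Lemma 11.** A smallest connected lattice subgraph containing $P_0$ has $\ell$ edges. The subgraphs attaining this are exactly the trees consisting of $F$ and some connectors.

*Proof.* A connector joining $t$ components has length $3(t-1)$, so every such tree has length $\ell$. One such tree is $F$ with all plugs, since each island has exactly one plug.

Now let $T_0$ be optimal, and suppose it omits $f$ sockets. Deleting these from $F$ gives a forest $F'$ with $\|F\|-2f$ edges and $q+f+1$ components. Extend $F'$ to a spanning tree $T_1$ of $T_0\cup F'$. It has the same vertices as $T_0$, so it is optimal too.

A *piece* is a component of $T_1-V(F')$ together with its edges in $T_1$ to $F'$. Its $t\ge2$ leaves lie in distinct components of $F'$. Summing over pieces gives $\sum(t-1)=q+f$.

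*Claim: every piece has length at least $3(t-1)$, and if $f=0$, equality holds only for connectors.*

Consider a piece of length at most $3(t-1)$. Walking around it visits its leaves cyclically, with total length less than $6t$. If $t\ge6$, averaging shows that some six consecutive leaves are pairwise within distance 30. By (F2), they all lie within distance 130 of one site. But by (F1), at most five components of $F'$ meet that region. Hence $t\le5$. The piece then has length at most 12, and by (F2) it lies within distance 112 of a site.

* *Gap.* Here $t=2$, and the only path of length at most 3 between the two rays is the bridge.
* *Junction.* Any two rays are at distance 4, so $t=3$. The piece has width at least 4 and height at least 2, so its length is at least 6. Equality forces its leaves to be the three endpoints of the rays and its branching point to be the origin. It is then the star.
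* *Sensor.* Every lattice point on the axis is in $F'$ or absent from $T_1$. So the internal vertices of the piece lie on one side of the axis. Suppose $t'$ leaves lie on the axis. They are pairwise at distance at least 2, and each has its own vertical edge. This requires length $2(t'-1)+t'$, which is too much if $t=t'$. Thus $t=t'+1$, and the remaining leaf lies on the ray. Reaching it takes two more vertical edges, for a total of at least $3t'=3(t-1)$. If $f=0$ then $t'=1$, and equality forces the plug.

This proves the claim. Consequently

$$\|T_1\|\ge\|F\|-2f+3(q+f)=\ell+f.$$

So $f=0$, and $T_1$ consists of $F$ and connectors. Such a graph is an induced subgraph of the lattice, so $T_0=T_1$. ∎

### 4.4 Optimal trees after the perturbation

Let $T_0$ be a tree as in Lemma 11. Choose an integer *height* $z_e\in[-M,M]$ for each horizontal edge $e$. For a vertex $v$ of $T_0$, let $I_v$ be the smallest interval containing:

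* the heights of the horizontal edges at $v$;
* $o(v)$, if $v\in P_0$;
* $+M$ if an edge leaves $v$ upward, and $-M$ if an edge leaves $v$ downward.

Raise each horizontal edge $e$ by $\varepsilon z_e$. Replace each vertex $v=(x,y)$ by the segment $\{x\}\times(y+\varepsilon I_v)$, and trim each vertical edge by $\varepsilon M$ at both ends. The result is a network for $P$, which we call a *lift*. If $d_v$ is the number of vertical edges at $v$, its length is

$$\ell+\varepsilon\sum_v\kappa(v),\qquad \kappa(v)=|I_v|-Md_v.\tag{2}$$

**Lemma 12.** Some MRST of $P$ is a lift.

*Proof.* Consider the grid with vertical lines $x\in\mathbb Z$ and horizontal lines at $j+\varepsilon z$, where $j,z\in\mathbb Z$ and $|z|\le M$. By Hanan's theorem it contains an MRST $T$. Call the segments $\{x\}\times[j-\varepsilon M,j+\varepsilon M]$ *clusters*, and call the grid edges outside clusters *long*.

Every lift has length at most $\ell+2\varepsilon M(\ell+1)\le\ell+2/5$. Any $\ell+1$ long edges have total length at least $(\ell+1)(1-2\varepsilon M)\ge\ell+3/5$. So $T$ has at most $\ell$ long edges.

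Contracting clusters maps $T$ onto a connected lattice subgraph $T_0$ containing $P_0$. By Lemma 11, $T_0$ is one of the trees described there, and the long edges of $T$ map bijectively to its edges.

A path in $T$ between two points of one cluster uses no long edge, since otherwise $T_0$ would contain a cycle. Hence $T$ meets each cluster in an interval. It therefore contains the lift with the same long edges, and equals that lift by optimality. ∎

**Lemma 13.** One can compute a number $L$ such that every network for $P$ has length at least $L$, and length $L$ is attained if and only if the counter instance has a run.

*Proof.* By Lemma 12 it suffices to study (2).

*Vertices off the wires.* A terminal of offset 0 has $\kappa\ge0$. An internal vertex of a vertical connector segment has $\kappa=0$.

For a star that is used, consider the five vertices on its horizontal bar. The intervals of $(-2,0),(-1,0),(0,0)$ form an overlapping chain containing $0$ and $-M$, so their lengths sum to at least $M$. The bar has one incident vertical edge, so its total $\kappa$ is nonnegative.

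All these contributions vanish if every horizontal edge off the wires has height 0.

The only other vertices off the wires are the tips. At a sensor with threshold $\theta$, a tip has $\kappa=0$ if its plug is used. Otherwise it has $\kappa=-\theta$ for the up-plug and $\kappa=\theta$ for the down-plug.

*Vertices on a wire.* Label each terminal with its offset. Label a socket $+M$ if its up-plug is used and $-M$ if its down-plug is used. Leave unused sockets unlabelled. Let $V$ be the total variation of the label sequence, that is, the sum of the absolute differences of consecutive labels.

Let $z_x$ be the height of the edge between columns $x-1$ and $x$. Put $z_0=3$ and $z_{\Lambda+1}=3R$. By the parity rules, $I_x$ is the interval spanned by $z_x$, $z_{x+1}$ and the label $p_x$, if there is one. Therefore $2|I_x|=|z_x-z_{x+1}|+w_x$, where

$$w_x=\begin{cases}|z_x-p_x|+|p_x-z_{x+1}|&\text{if $x$ is labelled,}\\ |z_x-z_{x+1}|&\text{otherwise.}\end{cases}$$

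The sum of the $w_x$ is the total variation of the interleaved sequence of heights and labels, so it is at least $V$. Thus

$$\sum_x|I_x|\ge\tfrac12(3R-3+V).\tag{3}$$

Equality requires both of the following.

* **(a)** $3=z_0\le z_1\le\dots\le z_{\Lambda+1}=3R$.
* **(b)** The height of each edge lies weakly between the nearest labels on its left and right.

Conversely, (a) and (b) give equality if the heights are constant across each sensor.

*The bound does not depend on the connectors.* At a sensor the labels are

$$-M,\ [+M],\ \theta,\ [-M],\ +M,$$

where a bracketed label is present exactly when its plug is used.

Using the up-plug increases $V/2$ by $M-\theta$. It contributes $-M$ through the term $-Md_v$ at the socket, and it increases the tip's $\kappa$ by $\theta$. The total change is zero. For the down-plug the three changes are $M+\theta$, $-M$ and $-\theta$, again with total zero.

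Hence $\sum_v\kappa(v)\ge\kappa_0$ for every lift, where

$$\kappa_0=\tfrac12\sum_{i=1}^r(3R-3+V_i)-Mg.$$

Here $V_i$ is the total variation of the offsets on wire $i$, and $g$ is the number of vertical edges of $F$ incident with wires. Put $L=\ell+\varepsilon\kappa_0$.

*A lift of length $L$ gives a run.* In such a lift, (a) and (b) hold on every wire. Applying (b) to the two edges at the centre of a sensor gives:

| Plug | If used | If not used |
|---|---|---|
| up-plug | left edge has height $\ge\theta$ | left edge has height $\le\theta$ |
| down-plug | right edge has height $\le\theta$ | right edge has height $\ge\theta$ |

Consider the block of a test $(i,a,b)$. To connect $X\cup X'$ to the ground, the tree must use the plug of $X$, the plug of $X'$, or one of the two stars.

If it uses the plug of $X$, some edge of wire $i$ in the block has height at least $3a+2$. If it uses the lower star, it cannot also use the plug of $Z$, because that would close a cycle. Then some edge of wire $i$ in the block has height at most $3a-2$. In the same way, the other two cases give an edge of wire $i+1$ in the block whose height $z$ satisfies $|z-3b|\ge2$.

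In the block of test $t$, select this witnessing edge, and select an arbitrary edge on each other wire. Let $c_j(t)$ be the integer nearest to one third of the height selected on wire $j$. By (a), these values lie in $[R]$ and are nondecreasing in $t$. The witnessing edges ensure that all tests are passed.

*A run gives a lift of length $L$.* Give wire $j$ height $3c_j(t)$ in the block of test $t$. Give it height 3 before the first test block and $3R$ after the last. Give all other horizontal edges height 0.

No threshold is divisible by 3. At each sensor, use only the up-plug if the height exceeds the threshold, and only the down-plug otherwise. Then (3) is tight on every wire.

Use the bridge of a spare island exactly when its plug is unused. Use the star at $Z$, or at $Z'$, exactly when that island's plug is unused. In the block of test $t=(i,a,b)$, island $X$ is now:

* joined to the ground by its plug if $c_i(t)>a$;
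* joined to the ground by the star if $c_i(t)<a$;
* isolated if $c_i(t)=a$.

Likewise, $X'$ is joined to the ground exactly once if $c_{i+1}(t)\ne b$, and is isolated otherwise. The test is passed, so at most one of $X,X'$ is isolated. If one is, add the bridge between them.

We obtain a tree as in Lemma 11. All the bounds above are tight, so its lift has length $L$. ∎

### 4.5 Making the instance sparse

A column of $P$ contains $\Theta(r)$ terminals. We spread them out by shifting the wires horizontally.

In each block, call the middle unit edge of the magnified segment $(2,5),(3,5)$ the *seam*. Assign every vertex of $F$ and of the connectors to its nearest wire. On that segment, break ties by assigning vertices left of the seam to the upper wire and the others to the lower wire. Seams are then the only edges whose ends are assigned to different wires.

For $0\le\sigma_1\le\dots\le\sigma_r\le1$, obtain $P(\sigma)$ by moving everything assigned to wire $i$ to the right by $\sigma_i$. A seam between wires $i$ and $i+1$ shrinks by $\sigma_{i+1}-\sigma_i$. Let $L(\sigma)$ be $L$ minus the total shrinkage. This is an affine function of $\sigma$.

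**Lemma 14.** For $\sigma_i=(i-1)/r$, the set $P(\sigma)$ has a network of length at most $L(\sigma)$ if and only if a run exists.

*Proof.* If a run exists, apply the shifts to the lift of length $L$. This gives a network of length at most $L(\sigma)$.

Suppose no run exists. First let $\tau\in\{0,1\}^r$ be nondecreasing. Then $P(\tau)$ arises from our construction with some seams contracted; both ends of a seam have offset 0. The forest is still induced, it has the same sites and wire offsets, and (F1) and (F2) still hold. The value of $\ell$ drops by the number of contracted seams, so $\varepsilon$ is still small enough. Lemmas 11–13 therefore apply, and every network for $P(\tau)$ is longer than $L(\tau)$.

Now take an MRST $T$ of $P(\sigma)$ in its Hanan grid. Its vertices have $x$-coordinates in $\frac1r\mathbb Z$. For $j=0,\dots,r-1$, apply the monotone map $x\mapsto\lfloor x+j/r\rfloor$ to these vertices. This gives a network $T^j$ for $P(\tau^j)$, where $\tau^j_i=\lfloor\sigma_i+j/r\rfloor$ is a nondecreasing 0/1 vector.

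For $x\in\frac1r\mathbb Z$, the average of $\lfloor x+j/r\rfloor$ over $j$ equals $x$. So each edge keeps its length on average, and the average of the $\tau^j$ is $\sigma$. Hence

$$\|T\|\ge\frac1r\sum_j\|T^j\|>\frac1r\sum_jL(\tau^j)=L(\sigma).\qquad∎$$

**Proof of Theorem 3.** Scale $P(\sigma)$ and $L(\sigma)$ by $r$. All $x$-coordinates become integers, and a terminal assigned to wire $i$ has $x\equiv i-1\pmod r$.

The terminals on one vertical line therefore come from one column of $P_0$ and are assigned to one wire. There are at most $10^4+1$ of them. So the set is sparse with an absolute constant. It lies in a strip of width $\delta=10^4r^2$, which is $O(k^2)$ for the instances of Lemma 10.

The construction and the length bound need only loops, counting and arithmetic on polynomially bounded integers. They are thus computable in logarithmic space, and hence in polynomial time. Composing with the reductions of Section 4.1 proves the theorem. ∎
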